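# The sharp constants in the Kalton–Montgomery-Smith theorems on submeasures and supermeasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Montgomery-Smith proved that a normalized submeasure with a lower $p$-estimate dominates a measure of mass at least $2(2^p-1)^{-1/p}-1$, which is asymptotic to $p^{-1}2^{-p}$. We determine the optimal constant for every $p>1$. It equals
$$\Big(\sum_{d\ge2}\frac1{(d-1)\,d^{1/p}}\Big)^{-1},$$
which is asymptotic to $1/p$. For $0<p<1$ the same formula gives the optimal constant in their dual theorem on supermeasures. As a by-product, we lower the upper bound for the Kalton–Roberts constant from $18.71$ to $8.28$.

## 1. Introduction

Let $\mathcal A$ be an algebra of subsets of $\Omega$, and let $\phi:\mathcal A\to[0,\infty)$ be monotone with $\phi(\emptyset)=0$. It is *normalized* if $\phi(\Omega)=1$. It is a *submeasure* if it is subadditive on disjoint sets, and a *supermeasure* if it is superadditive on disjoint sets. It has a *lower $p$-estimate* if $\phi^p$ is a supermeasure, and an *upper $p$-estimate* if $\phi^p$ is a submeasure. Measures are nonnegative and finitely additive. A measure $\lambda$ is *$\phi$-continuous* if $\phi(F_k)\to0$ implies $\lambda(F_k)\to0$.

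### Previous results

Kalton and Roberts [KR] proved that every uniformly exhaustive submeasure is equivalent to a measure. Kalton and Montgomery-Smith gave a quantitative version under a $p$-estimate. Put
$$K_p=2(2^p-1)^{-1/p}-1 .$$
Their main theorem [KM, Theorem 2.1] says that, for $p>1$, every normalized submeasure with a lower $p$-estimate dominates a measure of mass at least $K_p$. Its dual [KM, Theorem 2.2] says that, for $0<p<1$, every normalized supermeasure $\phi$ with an upper $p$-estimate is dominated by a $\phi$-continuous measure of mass at most $K_p$. I know of no later improvement of either constant.

### New results

Throughout, put
$$\alpha=1-\frac1p,\qquad \rho_d=\frac1{d(d-1)}\quad(d\ge2),\qquad C_p=\sum_{d\ge2}\rho_d\,d^{\alpha}=\sum_{d\ge2}\frac1{(d-1)\,d^{1/p}} .$$
Note that $\sum_{d\ge2}\rho_d=1$.

**Theorem 1.**

**(a)** Let $1<p<\infty$, and let $\phi$ be a normalized submeasure with a lower $p$-estimate. There is a measure $\lambda\le\phi$ with $\lambda(\Omega)\ge 1/C_p$.

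**(b)** Let $0<p<1$, and let $\phi$ be a normalized supermeasure with an upper $p$-estimate. There is a $\phi$-continuous measure $\lambda\ge\phi$ with $\lambda(\Omega)\le1/C_p$.

**(c)** For every $p\neq1$ the constant $1/C_p$ is best possible, even if only finite sets $\Omega$ are considered.

The improvement is strict for every $p\ne1$. To see this, put $b=(2^p-1)^{1/p}$, so that $1/K_p=\sum_{k\ge1}2^{-k}b^k$. The block $2^{k-1}<d\le2^k$ has $\rho$-mass $2^{-k}$. If $p>1$, then $d^\alpha\le2^{k\alpha}<b^k$ on this block, so $C_p<1/K_p$. If $p<1$, these inequalities are reversed.

The table compares the constants. Here $\gamma$ is Euler's constant, and the first row follows from the identity $C_p=\zeta(1+1/p)-1+\sum_d\rho_d d^{-1/p}$.

| | $K_p$ from [KM] | optimal constant $1/C_p$ |
|---|---|---|
| $p\to\infty$ | $\sim p^{-1}2^{-p}$ | $1/(p+\gamma+o(1))$ |
| $p=2$ | $0.154\ldots$ | $0.457\ldots$ |
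| $p=1/2$ | $10.65\ldots$ | $(2-\pi^2/6)^{-1}=2.81\ldots$ |
| $p\to0$ | $\sim\sqrt2\,(p\log2)^{-1/p}$ | $\sim2^{1/p}$ |

The new constants can be substituted in the applications in [KM]. For example, the factor $K_{p/q}^{1/q}$ in [KM, Proposition 3.5(ii)] is unbounded as $q\to\infty$. It can now be replaced by $C_{p/q}^{-1/q}\le2^{1/p}$.

The method also applies to nearly additive set functions. Call $f:\mathcal A\to\mathbb R$ *$1$-additive* if $f(\emptyset)=0$ and $|f(A)+f(B)-f(A\cup B)|\le1$ for disjoint $A,B$. The *Kalton–Roberts constant* $K_{\rm KR}$ is the least number such that every $1$-additive function is within uniform distance $K_{\rm KR}$ of a finitely additive signed measure. The successive upper bounds are $44.5$ [KR], $38.8$ [BPR] and $18.70835$ [HK]. The best known lower bound is $3$ [GGK].

**Theorem 2.** $K_{\rm KR}\le149/18<8.28$.

No optimality is claimed in Theorem 2.

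### Method and credit

We cut the sets of a fractional partition into pieces and reassemble the pieces into partitions of $\Omega$. This strategy comes from [KR], where it is carried out with concentrators. Feige [F] used orientations of sparse graphs to cut sets into two pieces. We use a random hypergraph whose edge sizes follow Luby's ideal soliton distribution $(\rho_d)$ [L]. Lemma 3 is essentially known from [L] and [DN], and we include a short proof.

For optimality, Farkas' lemma reduces the existence of near-extremal examples to an upper bound for matchings in random subfamilies of an arbitrary hypergraph (Lemma 4). The form of this bound and the interpolation in its proof are modelled on matching and rank formulas for sparse random structures [BLS, CEGHR]. We combine the interpolation with Harris' inequality [H] and the standard comparison argument for Hamilton–Jacobi equations.

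## 2. The soliton hypergraph

A *hypergraph* $H=(V,E)$ is a finite indexed family $E$ of subsets of a finite set $V$. Repeated and empty edges are allowed. A *matching* assigns to each edge in some subfamily of $E$ one of its own vertices, with distinct edges receiving distinct vertices. Thus a matching is a partial system of distinct representatives. Let $m(H)$ be the largest size of a matching.

Define a random hypergraph $\mathcal H_n$ on $[n]=\{1,\dots,n\}$ as follows. For each $d\ge2$ and each tuple $x\in[n]^d$, independently take a Poisson number of copies of the edge $\{x_1,\dots,x_d\}$, with mean $\rho_dn^{1-d}$. These edges are said to have *order* $d$. An edge of order $d$ has at most $d$ vertices. The expected number of edges of order $d$ is $n\rho_d$, so the expected total number of edges is $n$.

**Lemma 3.** $\mathbb E\,m(\mathcal H_n)\ge n-\sqrt{2n}\,(1+\log n)$.

*Proof.* For $W\subset[n]$ and $v\notin W$, let $T(v,W)$ be the set of tuples that have exactly one coordinate equal to $v$ and all other coordinates in $W$. If $|W|=k$, the number of edges arising from $T(v,W)$ is Poisson with mean
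$$\sum_{d\ge2}\rho_d\,d\,(k/n)^{d-1}=-\log(1-k/n). \tag{1}$$

We process the vertices one at a time. Let $W_k$ be the set of the first $k$ processed vertices. Call $v\notin W_k$ *ready at time $k$* if some edge arises from $T(v,W_k)$. If there is a ready vertex, process the least one next and match it to such an edge. Otherwise process the least unprocessed vertex and leave it unmatched. An edge can only be matched to the last of its vertices to be processed, so the result is a matching.

To determine $W_{k+1}$ we examine only tuples with at most one coordinate outside $W_k$. The sets $T(v,W_{k+1})\setminus T(v,W_k)$, for $v\notin W_{k+1}$, are pairwise disjoint. Their tuples have at least two coordinates outside $W_k$, so they have not been examined. By (1), conditionally on the past, each vertex outside $W_{k+1}$ that is not yet ready becomes ready independently with probability $1/(n-k)$.

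Let $R_k$ be the number of ready vertices at time $k$, and let $Y_k=\max(R_k,1)$. Then $R_0=R_n=0$. For $k<n$, conditionally on the past,
$$R_{k+1}\sim Y_k-1+\operatorname{Bin}\Big(n-k-Y_k,\ \frac1{n-k}\Big).$$
The conditional mean is $Y_k-Y_k/(n-k)\in[0,Y_k]$, and the conditional variance is at most $1$. Therefore
$$\mathbb EY_{k+1}^2\le\mathbb ER_{k+1}^2+1\le\mathbb EY_k^2+2,$$
and so $\mathbb EY_k\le\sqrt{2n}$ for $k<n$. The expected number of unmatched vertices is
$$\sum_{k<n}\mathbb E(Y_k-R_k)=\sum_{k<n}\mathbb E(Y_k-R_{k+1})=\sum_{k<n}\frac{\mathbb EY_k}{n-k}\le\sqrt{2n}\,(1+\log n).\qquad\blacksquare$$

### The recombination

Let $\Omega$ be finite. A *fractional partition* of $\Omega$ is a finite family of sets $A_i\subset\Omega$ with weights $a_i\ge0$ such that $\sum_ia_i\mathbf 1_{A_i}=1$. Fix one.

For each $i$, independently take a random hypergraph defined like $\mathcal H_n$, but with all Poisson means multiplied by $a_i$. Superpose these hypergraphs on $[n]$. For an edge $e$ from the $i$-th hypergraph, put $A_e=A_i$, and let $d(e)$ be its order.

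For each $\omega\in\Omega$, the edges $e$ with $\omega\in A_e$ form a hypergraph distributed as $\mathcal H_n$. Choose a maximum matching in it. For $v\in e$, define
$$S_{e,v}=\{\omega\in A_e:\ \text{the matching chosen for $\omega$ assigns $v$ to $e$}\}.$$
Call an edge $e$ *good* if $\bigcup_vS_{e,v}=A_e$, and call a vertex $v$ *good* if $\bigcup_eS_{e,v}=\Omega$. All other edges and vertices are *bad*. The construction has three properties.

- **(R1)** For fixed $e$, the sets $S_{e,v}$ are at most $d(e)$ disjoint subsets of $A_e$. For fixed $v$, the sets $S_{e,v}$ are disjoint.
- **(R2)** The expected number of edges of order $d$ from the $i$-th hypergraph is $na_i\rho_d$.
- **(R3)** The expected number of bad edges and bad vertices is $o(n)$ as $n\to\infty$.

The first two are immediate. For (R3), Lemma 3 shows that for each $\omega$ the expected numbers of unmatched vertices and of unmatched edges both equal $n-\mathbb E\,m(\mathcal H_n)=o(n)$. Now sum over the fixed finite set $\Omega$.

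## 3. Proof of Theorem 1(a) and (b)

Suppose first that $\Omega$ is finite and $\mathcal A=2^\Omega$.

**(a)** By linear programming duality, the largest mass of a measure $\lambda\le\phi$ is
$$\min\Big\{\sum_ia_i\phi(A_i):\ a_i\ge0,\ \sum_ia_i\mathbf 1_{A_i}\ge1\Big\}.$$
If a point is covered with total weight $c>1$, delete it from a fraction $1-1/c$ of the weight of each set containing it. Since $\phi$ is monotone, this does not increase the sum. The minimum is therefore attained at a fractional partition.

Apply the recombination to this fractional partition. For a good vertex $v$, subadditivity gives $\sum_e\phi(S_{e,v})\ge1$. For every edge $e$, Hölder's inequality and the lower $p$-estimate give
$$\sum_{v\in e}\phi(S_{e,v})\le d(e)^{\alpha}\Big(\sum_{v\in e}\phi(S_{e,v})^p\Big)^{1/p}\le d(e)^\alpha\phi(A_e).$$
Summing and taking expectations, we obtain
$$n-o(n)\le nC_p\sum_ia_i\phi(A_i).$$
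Letting $n\to\infty$ shows that the minimum is at least $1/C_p$.

**(b)** By duality, the least mass of a measure $\lambda\ge\phi$ is the maximum of $\sum_ia_i\phi(A_i)$ over fractional partitions. Apply the recombination to a maximizer. For every vertex $v$, superadditivity gives $\sum_e\phi(S_{e,v})\le1$. For a good edge $e$, concavity of $x^p$ and the upper $p$-estimate give
$$\sum_{v\in e}\phi(S_{e,v})\ge d(e)^{\alpha}\Big(\sum_{v\in e}\phi(S_{e,v})^p\Big)^{1/p}\ge d(e)^\alpha\phi(A_e).$$
For a bad edge we have $d(e)^\alpha\phi(A_e)\le1$, because $\alpha<0$. Hence
$$nC_p\sum_ia_i\phi(A_i)\le n+o(n),$$
and the maximum is at most $1/C_p$.

**General algebras.** Additivity of $\lambda$, its comparison with $\phi$, and the bound on its mass are closed conditions in the compact space $[0,\max(1,1/C_p)]^{\mathcal A}$. Any finitely many of these conditions involve only a finite subalgebra, where they can be satisfied. So they can all be satisfied at once.

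For $\phi$-continuity in (b) we follow [KM]. By Zorn's lemma, choose a minimal measure $\lambda\ge\phi$ of mass at most $1/C_p$. Suppose $\phi(F_k)\to0$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The measure $\lambda'(A)=\lim_{\mathcal U}\lambda(A\setminus F_k)$ satisfies $\phi\le\lambda'\le\lambda$, since $\phi(A\setminus F_k)^p\ge\phi(A)^p-\phi(F_k)^p$. By minimality $\lambda'=\lambda$, so $\lim_{\mathcal U}\lambda(F_k)=0$. As $\mathcal U$ was arbitrary, $\lambda(F_k)\to0$. $\blacksquare$

## 4. An upper bound for random matchings

Put
$$G(q)=\sum_{d\ge2}\rho_dq^d=q+(1-q)\log(1-q)\qquad(0\le q\le1).$$
A *labelled hypergraph* is a hypergraph in which every edge has a label in $[N]$. Many edges may share a label. For $I\subset[N]$, let $H_I$ have the same vertices as $H$ and those edges whose labels lie in $I$.

We use Harris' inequality [H]: increasing events $B_1,\dots,B_k$ of finitely many independent Bernoulli variables satisfy $\mathbb P(\bigcap_j B_j)\ge\prod_j\mathbb P(B_j)$.

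**Lemma 4.** Let $H=(V,E)$ be a labelled hypergraph and let $a>0$. Let $I$ contain each label independently with probability $1-\mathrm e^{-a}$. Then for every $q\in[0,1]^V$,
$$\mathbb E\,m(H_I)\le\sum_{v\in V}G(q_v)+a\sum_{e\in E}\Big(1-\prod_{v\in e}q_v\Big).$$

*Proof.* By continuity we may assume that all $q_v<1$. Choose vectors $u_e\in\mathbb R^V$ with support $e$, so that all their nonzero coordinates are algebraically independent over $\mathbb Q$. A matching of size $k$ gives a nonzero $k\times k$ minor. Hence the vectors of any subfamily of edges span a space of dimension at least the size of any matching in that subfamily. Let $\delta_v$ denote the unit vectors of $\mathbb R^V$.

For $\tau\ge0$ and $h\in[0,\infty)^V$, select each label with probability $1-\mathrm e^{-\tau}$ and each vertex $v$ with probability $1-\mathrm e^{-h_v}$, all independently. Let $L$ be the span of the $u_e$ with selected labels and the $\delta_v$ with $v$ selected. Put $R(\tau,h)=\mathbb E\dim L$. This function is smooth and bounded, and
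$$R(a,0)\ge\mathbb E\,m(H_I),\qquad R(0,h)=\sum_v(1-\mathrm e^{-h_v}).$$

If one item is selected with probability $1-\mathrm e^{-s}$, the derivative of an expectation with respect to $s$ equals the expected gain from forcing that item to be selected. It follows that
$$\partial_{h_v}R=\mathbb P(\delta_v\notin L),\qquad \partial_\tau R\le\sum_e\mathbb P(u_e\notin L).$$
For the second relation, note that forcing a label raises the dimension by at most the number of edges with that label whose vectors lie outside $L$.

If $\delta_v\in L$ for all $v\in e$, then $u_e\in L$. The events $\{\delta_v\in L\}$ are increasing, so Harris' inequality gives
$$\partial_\tau R\le\sum_e\Big(1-\prod_{v\in e}\big(1-\partial_{h_v}R\big)\Big). \tag{2}$$

Let $B=\sum_e(1-\prod_{v\in e}q_v)$ and $\eta>0$. On $[0,a]\times[0,\infty)^V$ consider
$$F(\tau,h)=R(\tau,h)-\sum_v(1-q_v)h_v-(B+\eta)\tau .$$
Since $F\to-\infty$ as $|h|\to\infty$, it attains its maximum at some point $(\tau^*,h^*)$. Every $h_v$ can be increased within the domain, so $\partial_{h_v}R\le1-q_v$ at this point. By (2), $\partial_\tau F\le-\eta$ there. This forces $\tau^*=0$. Consequently
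$$R(a,0)-(B+\eta)a\le F(0,h^*)\le\sum_v\max_{s\ge0}\big(1-\mathrm e^{-s}-(1-q_v)s\big)=\sum_vG(q_v).$$
Let $\eta\to0$. $\blacksquare$

## 5. Proof of Theorem 1(c)

### 5.1. The underlying set

Fix $0<\varepsilon<1$ and put $t=1-\mathrm e^{-\varepsilon}$, so that $\varepsilon-\varepsilon^2/2\le t<\varepsilon$. Let $I\subset[N]$ contain each element independently with probability $t$. Define
$$\Omega=\{\omega\subset[N]:\ (1-\varepsilon)\varepsilon N\le|\omega|\le\varepsilon N\},\qquad A_i=\{\omega\in\Omega:\ i\in\omega\}.$$
By the law of large numbers we can fix $N$ so large that $\mathbb P(I\notin\Omega)\le\varepsilon^2/2$. The sets $A_i$ are nonempty and cover $\Omega$. Every measure $\lambda$ on $\Omega$ satisfies
$$(1-\varepsilon)\,\varepsilon\,\lambda(\Omega)\le\frac1N\sum_{i=1}^N\lambda(A_i)\le\varepsilon\,\lambda(\Omega). \tag{3}$$

**Lemma 5.** Let $H=(V,E)$ be a labelled hypergraph and let $q\in[0,1]^V$.

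(i) If, for every $\omega\in\Omega$, some matching in $H_\omega$ uses all vertices, then
$$\sum_v\big(1-G(q_v)-\varepsilon\big)\le\varepsilon\sum_e\Big(1-\prod_{v\in e}q_v\Big).$$

(ii) If, for every $\omega\in\Omega$, some matching in $H_\omega$ uses all edges of $H_\omega$, then
$$\varepsilon\sum_e\Big(\prod_{v\in e}q_v-\varepsilon\Big)\le\sum_vG(q_v).$$

*Proof.* In case (i), $\mathbb E\,m(H_I)\ge(1-\varepsilon)|V|$. In case (ii), $\mathbb E\,m(H_I)\ge(t-\varepsilon^2/2)|E|\ge(\varepsilon-\varepsilon^2)|E|$. In both cases apply Lemma 4 with $a=\varepsilon$ and rearrange. $\blacksquare$

### 5.2. Duality

A *packing* of a set $B$ is a family of pairwise disjoint nonempty subsets of $B$. It is a *partition* of $B$ if its union is $B$.

**Lemma 6.** There are monotone functions $z_S,\tilde z_S:[0,1]\to[0,1]$, indexed by the nonempty sets $S\subset\Omega$, such that the following hold for all $i\in[N]$ and all choices of $q,q_S\in[0,1]$:

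$$\sum_{S\in P}z_S(q)\ge1-G(q)-\varepsilon\qquad\text{for every partition $P$ of $\Omega$}, \tag{4}$$

$$\sum_{S\in Q}z_S(q_S)\le\varepsilon\Big(1-\prod_{S\in Q}q_S\Big)\qquad\text{for every packing $Q$ of $A_i$}, \tag{5}$$

$$\sum_{S\in P}\tilde z_S(q)\le G(q)\qquad\text{for every packing $P$ of $\Omega$}, \tag{6}$$

$$\sum_{S\in Q}\tilde z_S(q_S)\ge\varepsilon\Big(\prod_{S\in Q}q_S-\varepsilon\Big)\qquad\text{for every partition $Q$ of $A_i$}. \tag{7}$$

*Proof.* We first make two reductions. Given any solution, replace $z_S(q)$ by $\sup_{r\ge q}z_S(r)$ and $\tilde z_S(q)$ by $\inf_{r\ge q}\tilde z_S(r)$. This preserves (4)–(7), so we may ignore monotonicity.

Next, regard the values $z_S(q)$ and $\tilde z_S(q)$ as separate unknowns. Truncating a nonnegative solution at $1$ preserves each inequality. By compactness, it therefore suffices to show that every finite subsystem has a nonnegative solution. The systems (4)–(5) and (6)–(7) have no unknowns in common, so we treat them separately.

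*The system (4)–(5).* Suppose a finite subsystem has no nonnegative solution. Farkas' lemma provides nonnegative multipliers certifying this. All coefficients of the unknowns are $0$ or $1$, so the multipliers range over a rational polyhedral cone, subject to one further strict inequality. They can therefore be chosen rational, and hence integral.

We obtain a finite list $V$ of instances $(P_v,q_v)$ of (4) and a finite list $E$ of instances $(i_e,Q_e,(q_{e,S})_{S\in Q_e})$ of (5), with repetitions allowed. Each unknown occurs in $V$ at most as often as in $E$, and
$$\sum_{v\in V}\big(1-G(q_v)-\varepsilon\big)>\varepsilon\sum_{e\in E}\Big(1-\prod_{S\in Q_e}q_{e,S}\Big). \tag{8}$$

Pair each occurrence $(v,S)$, where $S\in P_v$, injectively with an occurrence $(e,S)$ of the same unknown. Thus $S\in Q_e$ and $q_{e,S}=q_v$. Regard $e$ as an edge with label $i_e$, consisting of those $v$ that have an occurrence paired with one of its occurrences. This defines a labelled hypergraph $H$. Distinct vertices of $e$ are paired through distinct members of $Q_e$, so
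$$\prod_{v\in e}q_v\ge\prod_{S\in Q_e}q_{e,S}. \tag{9}$$

Let $\omega\in\Omega$. For each $v$, take the set $S\in P_v$ containing $\omega$, and match $v$ to the edge $e$ for which $(v,S)$ is paired with $(e,S)$. Since $\omega\in S\subset A_{i_e}$, this edge belongs to $H_\omega$. At most one member of $Q_e$ contains $\omega$, so no edge is used twice. Thus $H_\omega$ has a matching that uses all vertices. Lemma 5(i) and (9) now contradict (8).

*The system (6)–(7).* If a finite subsystem has no nonnegative solution, we obtain in the same way a list $V$ of instances of (6) and a list $E$ of instances of (7). This time each unknown occurs in $E$ at most as often as in $V$, and
$$\varepsilon\sum_{e\in E}\Big(\prod_{S\in Q_e}q_{e,S}-\varepsilon\Big)>\sum_{v\in V}G(q_v). \tag{10}$$
Pair each occurrence $(e,S)$ injectively with an occurrence $(v,S)$ of the same unknown, and define $H$ as before. Again (9) holds.

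Let $\omega\in\Omega$ and let $e$ be an edge of $H_\omega$. Then $\omega\in A_{i_e}$, so exactly one $S\in Q_e$ contains $\omega$. Match $e$ to the vertex $v$ for which $(e,S)$ is paired with $(v,S)$. No vertex is used twice, because each $P_v$ is a packing. Lemma 5(ii) and (9) now contradict (10). $\blacksquare$

### 5.3. The examples for $p>1$

Here $0<\alpha<1$. On $(0,\infty)$ let $d\nu(y)=\frac{\alpha}{\Gamma(1-\alpha)}\,y^{-1-\alpha}\,dy$. Then $\int(1-\mathrm e^{-y})\,d\nu=1$, and for Borel $g\ge0$ and $w>0$,
$$\int g(wy)\,d\nu(y)=w^\alpha\int g\,d\nu. \tag{11}$$
Put $x_S=\int z_S(\mathrm e^{-y})\,d\nu(y)\in[0,\infty]$. Integrating (4) and using $z_S\ge0$, we get
$$\sum_{S\in P}x_S\ge b_\varepsilon:=\int\big(1-G(\mathrm e^{-y})-\varepsilon\big)_+\,d\nu(y) \tag{12}$$
for every partition $P$ of $\Omega$. Since $1-G(\mathrm e^{-y})=\sum_d\rho_d(1-\mathrm e^{-dy})$, monotone convergence and (11) give $b_\varepsilon\to C_p$ as $\varepsilon\to0$.

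Let $Q$ be a packing of some $A_i$ and let $w_S>0$ for $S\in Q$. Put $q_S=\mathrm e^{-w_Sy}$ in (5) and integrate:
$$\sum_{S\in Q}w_S^\alpha x_S\le\varepsilon\Big(\sum_{S\in Q}w_S\Big)^\alpha .$$
In particular these $x_S$ are finite. Discard the sets with $x_S=0$ and take $w_S=x_S^p$. This yields
$$\Big(\sum_{S\in Q}x_S^p\Big)^{1/p}\le\varepsilon. \tag{13}$$

We now regularize in two steps, much as in [KM, Lemma 3.1]. Call a set *small* if it is contained in some $A_i$. All singletons are small. For small $B$, define
$$\theta(B)=\max\Big\{\Big(\sum_{S\in Q}x_S^p\Big)^{1/p}:\ Q\text{ a packing of }B\Big\}.$$
For arbitrary $B\subset\Omega$, define
$$\phi(B)=\min\Big\{\sum_{S\in P}\theta(S):\ P\text{ a partition of $B$ into small sets}\Big\}.$$
The function $\theta$ is monotone, so $\phi$ is a submeasure. Also, $\theta^p$ is superadditive on disjoint subsets of a small set.

Let $B,B'$ be disjoint and let $P$ be an optimal partition for $\phi(B\cup B')$. Minkowski's inequality gives
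$$\phi(B\cup B')\ge\sum_{S\in P}\big(\theta(S\cap B)^p+\theta(S\cap B')^p\big)^{1/p}\ge\big(\phi(B)^p+\phi(B')^p\big)^{1/p}.$$
So $\phi$ has a lower $p$-estimate.

Since $\theta(S)\ge x_S$, (12) gives $\phi(\Omega)\ge b_\varepsilon>0$. By (13), $\phi(A_i)\le\varepsilon$ for all $i$. By (3), every measure $\lambda\le\phi/\phi(\Omega)$ therefore satisfies
$$\lambda(\Omega)\le\frac1{(1-\varepsilon)\,b_\varepsilon}.$$
The right side tends to $1/C_p$ as $\varepsilon\to0$. Hence the constant in (a) is optimal.

### 5.4. The examples for $p<1$

Here $\alpha<0$. Let $d\nu(y)=y^{-1-\alpha}\,dy/\Gamma(-\alpha)$. Then $\int\mathrm e^{-y}\,d\nu=1$, and (11) still holds. Put $x_S=\int\tilde z_S(\mathrm e^{-y})\,d\nu(y)$. Integrating (6) gives
$$\sum_{S\in P}x_S\le\sum_d\rho_dd^\alpha=C_p \tag{14}$$
for every packing $P$ of $\Omega$.

Let $c_\varepsilon=\int(\mathrm e^{-y}-\varepsilon)_+\,d\nu(y)$. Then $c_\varepsilon>0$, and $c_\varepsilon\to1$ as $\varepsilon\to0$. Let $Q$ be a partition of some $A_i$ and let $w_S>0$ for $S\in Q$. Integrating (7) with $q_S=\mathrm e^{-w_Sy}$, and using $\tilde z_S\ge0$, we get
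$$\sum_{S\in Q}w_S^\alpha x_S\ge\varepsilon c_\varepsilon\Big(\sum_{S\in Q}w_S\Big)^\alpha.$$
Take $w_S=(x_S+\eta)^p$, so that $w_S^\alpha x_S\le w_S$, and let $\eta\downarrow0$. This yields
$$\Big(\sum_{S\in Q}x_S^p\Big)^{1/p}\ge\varepsilon c_\varepsilon. \tag{15}$$

For $B\subset\Omega$ define
$$\theta(B)=\min\Big\{\Big(\sum_{S\in Q}x_S^p\Big)^{1/p}:\ Q\text{ a partition of }B\Big\},$$
$$\phi(B)=\max\Big\{\sum_{S\in P}\theta(S):\ P\text{ a packing of }B\Big\}.$$
Then $\theta^p$ is subadditive on disjoint sets, and $\phi$ is a supermeasure.

Let $B,B'$ be disjoint and let $P$ be an optimal packing for $\phi(B\cup B')$. The reverse Minkowski inequality for $p<1$ gives
$$\phi(B\cup B')\le\sum_{S\in P}\big(\theta(S\cap B)^p+\theta(S\cap B')^p\big)^{1/p}\le\big(\phi(B)^p+\phi(B')^p\big)^{1/p}.$$
So $\phi$ has an upper $p$-estimate.

Since $\theta(S)\le x_S$, (14) gives $\phi(\Omega)\le C_p$. By (15), $\phi(A_i)\ge\varepsilon c_\varepsilon$ for all $i$. By (3), every measure $\lambda\ge\phi/\phi(\Omega)$ satisfies $\lambda(\Omega)\ge c_\varepsilon/C_p$. Letting $\varepsilon\to0$ shows that the constant in (b) is optimal. This completes the proof of Theorem 1. $\blacksquare$

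## 6. Proof of Theorem 2

By compactness, as in Section 3, we may assume that $\Omega$ is finite and $\mathcal A=2^\Omega$. Let $f$ be $1$-additive. After subtracting a signed measure we may assume $f(\Omega)=0$. For $0<t<1$, let $\Theta(t)$ be the maximum of $|\mathbb Ef(A)|$ over random sets $A\subset\Omega$ with $\mathbb P(\omega\in A)=t$ for all $\omega$. This is finite. We claim that
$$\Theta(t)\le\frac{35}9+\frac{4t}3\,\Theta(1/4). \tag{16}$$

Let $A$ be such a random set, with possible values $A_i$. The weights $a_i=\mathbb P(A=A_i)/t$ give a fractional partition. Apply the recombination, and then keep only the edges of order at most $4$. Below, $e$ ranges over the kept edges. Let $k_v$ be the number of kept edges containing $v$, and put $L_v=\Omega\setminus\bigcup_eS_{e,v}$.

For each $v$, the sets $S_{e,v}$ and $L_v$ divide $\Omega$ into $k_v+1$ possibly empty parts. Hence
$$\sum_{e\ni v}f(S_{e,v})\le k_v-f(L_v).$$
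For a good edge,
$$f(A_e)\le\sum_{v\in e}f(S_{e,v})+d(e)-1.$$
For a bad edge the same inequality holds with an additional error of at most $5\|f\|_\infty$.

We sum these inequalities and take expectations, using (R2), (R3) and
$$\sum_vk_v\le\sum_ed(e),\qquad\sum_{d=2}^4\rho_d=\frac34,\qquad\sum_{d=2}^4(2d-1)\rho_d=\frac{35}{12}.$$
After division by $n$, this gives
$$\frac3{4t}\,\mathbb Ef(A)\le\frac{35}{12t}-\mathbb Ef(L)+o(1),$$
where $L=L_v$ for an independent uniformly random vertex $v$.

For each $\omega$, the expected number of kept edges with $\omega\in A_e$ is $3n/4$. In expectation, all but $o(n)$ of them are used by the matching for $\omega$. Hence $\mathbb P(\omega\in L)\to1/4$. Passing to a subsequence along which the law of $L$ converges, we obtain $\mathbb Ef(A)\le\frac{35}9+\frac{4t}3\Theta(1/4)$. The same argument applies to $-f$, which proves (16).

Taking $t=1/4$ in (16) gives $\Theta(1/4)\le35/6$. Substituting this back gives $\Theta(t)\le70/9$ for $t\le1/2$.

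We finish with a standard duality step, as in [HK, Section 2]. Let $M$ be the uniform distance from $f$ to the signed measures, and suppose $M>0$. By the Hahn–Banach theorem there are real numbers $c_B$, indexed by $B\subset\Omega$, with
$$\sum_B|c_B|=1,\qquad\sum_Bc_B\mathbf 1_B=0,\qquad\sum_Bc_Bf(B)=M.$$
Both signs occur, since otherwise $c$ would be supported on $\emptyset$. Replacing $(f,c)$ by $(-f,-c)$ if necessary, we may assume that $t=\sum_{c_B<0}|c_B|$ lies in $(0,1/2]$.

Choose $B$ with probability $|c_B|$. Put $A=B$ if $c_B>0$, and $A=\Omega\setminus B$ if $c_B<0$. Every point belongs to $A$ with probability $t$. Since $-f(B)\le f(\Omega\setminus B)+1$,
$$M\le\mathbb Ef(A)+t\le\frac{70}9+\frac12=\frac{149}{18}.\qquad\blacksquare$$

## References

[BLS] C. Bordenave, M. Lelarge and J. Salez, *Matchings on infinite graphs*, Probab. Theory Related Fields 157 (2013), 183–208.

[BPR] A. V. Bondarenko, A. Prymak and D. Radchenko, *On concentrators and related approximation constants*, J. Math. Anal. Appl. 402 (2013), 234–241.

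[CEGHR] A. Coja-Oghlan, A. A. Ergür, P. Gao, S. Hetterich and M. Rolvien, *The rank of sparse random matrices*, arXiv:1906.05757.

[DN] R. W. R. Darling and J. R. Norris, *Structure of large random hypergraphs*, Ann. Appl. Probab. 15 (2005), 125–152.

[F] U. Feige, *On maximizing welfare when utility functions are subadditive*, SIAM J. Comput. 39 (2009), 122–142.

[GGK] M. Gnacik, M. Guzik and T. Kania, *Approximate modularity: Kalton's constant is not smaller than 3*, Proc. Amer. Math. Soc. 149 (2021), 661–669.

[H] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.

[HK] B. S. Ho and T. Kania, *A new bound for the Kalton–Roberts constant*, arXiv:2606.06807 (2026).

[KM] N. J. Kalton and S. J. Montgomery-Smith, *Set-functions and factorization*, Arch. Math. 61 (1993), 183–200; arXiv:math/9205206.

[KR] N. J. Kalton and J. W. Roberts, *Uniformly exhaustive submeasures and nearly additive set functions*, Trans. Amer. Math. Soc. 278 (1983), 803–816.

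[L] M. Luby, *LT codes*, Proc. 43rd IEEE Symposium on Foundations of Computer Science (2002), 271–280.
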